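# A short geometric proof of Delorme's theorem on neighborhoods at infinity of $p$-adic symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delorme proved that, near infinity and modulo a compact open subgroup, a reductive $p$-adic symmetric space is identified with its boundary degenerations, with volumes preserved. His proof uses asymptotics of Eisenstein integrals. The proof of Sakellaridis and Venkatesh, for split groups in characteristic zero, uses compactifications. We give an elementary proof, for every reductive group in every characteristic other than 2, using only the open Bruhat cell and its contraction by a split torus. We then deduce Delorme's two accompanying theorems on constant terms.

## 1. Introduction

### Setting

We use the definitions of [D]. Let $F$ be a non-archimedean local field of characteristic $\ne2$. Algebraic groups are identified with their groups of $F$-points. Let $G$ be connected reductive, $\sigma$ an $F$-involution, and $H$ a Zariski open $F$-subgroup of $G^\sigma$. The group $G$ acts on the right on $X=H\backslash G$.

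A parabolic subgroup $P$ is a *$\sigma$-parabolic* if $P^-=\sigma(P)$ is opposite to $P$. We then write $P=MU$ and $P^-=MU^-$, with $M=P\cap P^-$. A split torus is *$\sigma$-split* if $\sigma$ inverts it. Let $A_M$ be the maximal $\sigma$-split torus in the center of $M$.

Fix a minimal $\sigma$-parabolic $P_0=M_0U_0$ and put $A=A_{M_0}$. Below, $P,Q,R$ denote $\sigma$-parabolics containing $P_0$. For a subgroup $S$ normalized by $A$, let $\Sigma(S)$ be the set of weights of $A$ in its Lie algebra.

Put
$$X_M=\{Hg : gA_Mg^{-1}\text{ is }\sigma\text{-split}\},\qquad X_P=X_M\times_{P^-}G,$$
where $U^-$ acts trivially on $X_M$. The $G$-space $X_P$ is the *boundary degeneration*, and $X_G=X$. Write $y_P$ for the image in $X_P$ of $y\in X_M$. By definition, for $y,y'\in X_M$,
$$y_P\,g=y'_P\iff g=um\ \text{ with }u\in U^-,\ m\in M,\ ym=y'. \tag{1}$$

Fix an invariant measure on $X$. Give $X_P$ the invariant measure for which the bijections $yP\to y_PP$, $yp\mapsto y_Pp$, preserve volumes (see §2).

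Let $\mathcal X\subset X_{M_0}$ be a set of representatives of the finitely many open $P_0$-orbits in $X$ [HH]. For $P=MU\subset Q=LV$ and $C\ge1$, let $Y_{P,Q}(C)\subset X_M$ be the set of points $xa$ with $x\in\mathcal X$, $a\in A$ and
$$|\alpha(a)|\ge1\ \text{ for }\alpha\in\Sigma(U_0\cap M),\qquad |\alpha(a)|\ge C\ \text{ for }\alpha\in\Sigma(U\cap L).$$

### The main theorem

**Theorem A.** *Let $P\subset Q$. Let $\Omega\subset G$ be compact and let $J$ be a compact open subgroup. There is $C$ such that, for all $y,y'\in Y_{P,Q}(C)$ and $\omega,\omega'\in\Omega$:*

*(a) $y_Q\,\omega J=y'_Q\,\omega'J$ if and only if $y_P\,\omega J=y'_P\,\omega'J$;*

*(b) $\operatorname{vol}(y_Q\,\omega J)=\operatorname{vol}(y_P\,\omega J)$.*

This contains the main theorem of [D], Theorem 2 there. Indeed, it says that
$$\exp:\ y_Q\,\omega J\longmapsto y_P\,\omega J$$
is a well-defined, volume-preserving bijection from the $J$-orbits in $Y_{P,Q}(C)_Q\,\Omega J$ to those in $Y_{P,Q}(C)_P\,\Omega J$. These are Delorme's assertions (ii)–(iv).

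His assertion (i) is that the orbits $(xa)_Q\omega J$ and $(x'a')_Q\omega'J$ are distinct when $xM\ne x'M$. This holds because, by (1), their images under $\exp$ lie in different $G$-orbits.

Delorme takes a particular $\Omega$, a small $J$ with $\Omega J=\Omega$, and $a$ dominant for all of $\Sigma(U_0)$. We need none of these restrictions.

The version of the theorem in the introduction of [D] also says that $\exp$ computes the constant term. So we construct the constant term as well, and recover Theorems 1 and 3 of [D]. Here $C^\infty$ denotes complex functions fixed by some open subgroup under right translation $\rho$.

**Theorem B.** *Let $P\subset Q$.*

*(a) There is a unique linear $G$-map $c=c_{P,Q}:C^\infty(X_Q)\to C^\infty(X_P)$ with the following property. For each compact open subgroup $J$ there is $C$ such that $(cf)(y_P)=f(y_Q)$ for all $J$-invariant $f$ and all $y\in Y_{P,Q}(C)$. The map $c$ does not depend on $\mathcal X$.*

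*(b) Given $\Omega$ and $J$, for $C$ large we have $(cf)\circ\exp=f$ for all $J$-invariant $f$. The transpose $e$ of $c$ sends $1_{y_P\omega J}$ to $1_{y_Q\omega J}$ for $y\in Y_{P,Q}(C)$ and $\omega\in\Omega$.*

*(c) The map $e$ sends $C_c^\infty(X_P)$ into $C_c^\infty(X_Q)$.*

*(d) If $Q\subset R$, then $c_{P,R}=c_{P,Q}\circ c_{Q,R}$. If $E'\subset C^\infty(X_Q)$ is a submodule of finite length, there are characters $\chi_1,\dots,\chi_r$ of $A_M$ such that $\prod_i(\lambda(b)-\chi_i(b))$ kills $c(E')$ for all $b\in A_M$. Here $(\lambda(b)\varphi)(y_Pg)=\varphi((yb)_Pg)$.*

### Previous proofs and what is new

Two methods were known.

* **Compactification.** Sakellaridis and Venkatesh [SV, §§4–5] construct $\exp$ for spherical varieties of split groups in characteristic zero. They use toroidal compactifications, normal bundles of boundary strata and the local structure theorem. Bezrukavnikov and Kazhdan [BK] treat the group case by compactification as well. The recent survey [BP, §3.7] also works with split groups in characteristic zero.

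* **Harmonic analysis.** Delorme's is the only proof I know in the generality of Theorem A. It uses the Eisenstein integrals of [BD], Lagier's theorems on their asymptotics [L], intertwining operators, the abstract Plancherel theorem, the constant term of [D10], and compact subgroups with a "strong $\sigma$-factorization". An appendix extends [BD] and [L] to positive characteristic.

What is new here is the proof of Theorem A in §3. It uses no compactification, representation theory, constant term, $\sigma$-factorization or Cartan decomposition. The key step is Lemma 3: a convergent sequence in $G$ that carries far points to far points has its limit in $P^-$. We see this by letting one identity act on one point of $G/P$.

Theorem B then follows from Theorem A and Bernstein's stabilization theorem, which concerns the group $G$ alone. Unlike [D], we do not need finite multiplicities or the finite generation theorem of [AAG] to prove (c). No result of [D] or [D10] is used.

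Several ingredients are borrowed. Lemma 2 is the wavefront argument of Eskin and McMullen [EM]; see [BO, §3] for local fields. The symmetrization map and contraction on flag varieties are classical. The volume count adapts Delorme's. The construction of $c$ follows Casselman's canonical lifting, as used in [L], [KT] and [D10].

Delorme derives the Plancherel formula from these theorems by the method of [SV, Part 3]. I do not reprove or shorten that derivation.

## 2. Preliminaries

We use the following basic structure theory; see [Bo], [R, Ch. V] and [HW].

* **(S1)** Multiplication $U^-\times P\to G$ is a homeomorphism onto a dense open subset. There are arbitrarily small compact open subgroups $K$ with $K=K_{U^-}K_P$, where $K_S=K\cap S$.
* **(S2)** The groups $U_0$ and $U^-$ are $A$-equivariantly homeomorphic to their Lie algebras.
* **(S3)** $M$ is the centralizer of $A_M$. There is $z\in A_M\subset A$ with $|\alpha(z)|>1$ for all $\alpha\in\Sigma(U)$.
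* **(S4)** The fixed group of an involution $\theta$ of a reductive group is smooth, with reductive identity component. Its Lie algebra is the fixed space of $\theta$.

Define the symmetrization $s:X\to G$ by $s(Hg)=\sigma(g)^{-1}g$. It need not be injective. It satisfies
$$yg=y'\ \Longrightarrow\ s(y)\,g=\sigma(g)\,s(y'). \tag{2}$$
The torus $gA_Mg^{-1}$ is $\sigma$-split exactly when $s(Hg)$ centralizes $A_M$. Hence $X_M=s^{-1}(M)$. In particular, $s(xa)=s(x)a^2$ for $x\in\mathcal X$ and $a\in A$.

**Lemma 1.** *Let $y\in X_M$.*

*(a) The map $P\to X$, $p\mapsto yp$, is open.*

*(b) If $p\in P$ and $yp\in X_M$, then $p\in M$.*

*Proof.* (a) The involution $\theta(g)=s(y)^{-1}\sigma(g)s(y)$ exchanges $P$ and $P^-$. The stabilizer $H_y$ of $y$ has Lie algebra $\mathfrak g^\theta$. For $Z\in\mathfrak u^-$ we have $Z=(Z+\theta Z)-\theta Z\in\mathfrak g^\theta+\mathfrak p$. So multiplication $H_y\times P\to G$ is a submersion, hence open.

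(b) By (2), $p=s(y)^{-1}\sigma(p)s(yp)\in P^-$. So $p\in P\cap P^-=M$. ∎

**The measure on $X_P$.** By (1), the stabilizer of $y_P$ is $U^-(M\cap H_y)$. It is unimodular, by (S4) and because $\theta$ inverts the character $\delta_P(m)=|\det\operatorname{Ad}(m)|_{\mathfrak u}|$ of $M$. So $y_PG$ has an invariant measure. The orbits $yP$ and $y_PP$ are both open. By Lemma 1(b) and (1), both are isomorphic to $(M\cap H_y)\backslash P$. Thus the normalization in §1 makes sense.

**Left translations.** For $b\in A_M$, the map $y_Pg\mapsto(yb)_Pg$ is a $G$-automorphism of $X_P$. It multiplies volumes by $\delta_P(b)$. It suffices to check this on $y_PP\simeq yM\times U$, where the measure is a product with Haar measure on $U$. There the map is $(w,u)\mapsto(w,bub^{-1})$ followed by right translation by $b$, which gives the factor.

## 3. Proof of Theorem A

### The case $Q=G$

Put $Y(C)=Y_{P,G}(C)$. Write $y_n\to\infty$ if $y_n\in Y(C_n)$ with $C_n\to\infty$. For such a sequence write $y_n=x_na_n$, as in the definition of $Y(C_n)$. Then $|\alpha(a_n)|\geq 1$ on $\Sigma(U_0)$, $|\alpha(a_n)|\to\infty$ on $\Sigma(U)$, and $a_n$ centralizes $M_0$. So (S2) gives
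$$a_nu_na_n^{-1}\to1\quad\text{for every bounded sequence }u_n\in U^-, \tag{3}$$
$$a_n^{-1}r_na_n\to1\quad\text{for every sequence }r_n\to1\text{ in }P_0. \tag{4}$$

**Lemma 2.** *Let $y_n\to\infty$ and let $u_n\in U^-$ be bounded. For large $n$ we have $y_nu_n=y_np_n$, with $p_n\in P$ and $p_n\to1$.*

*Proof.* By (3), $v_n=a_nu_na_n^{-1}\to1$. Apply Lemma 1(a) to $P_0$ and the finitely many points of $\mathcal X$. For large $n$ it gives $x_nv_n=x_nr_n$, with $r_n\to1$ in $P_0$. Then
$$y_nu_n=x_nv_na_n=x_nr_na_n=y_n\,(a_n^{-1}r_na_n),$$
and (4) applies. ∎

**Lemma 3.** *Suppose $y_n\to\infty$, $y'_n\to\infty$, $y_ng_n=y_n'$ and $g_n\to g$. Then $g\in P^-$.*

*Proof.* Put $t_n=s(y_n)=s(x_n)a_n^2\in M$ and $t_n'=s(y_n')$. By (3), for every bounded sequence $u_n\in U^-$,
$$t_nu_nP=(t_nu_nt_n^{-1})P\longrightarrow P\quad\text{in }G/P.$$
The same holds for $t'_n$.

Since $U^-P$ is open and dense, there is $u\in U^-$ with $gu\in U^-P$. For large $n$ we then have $g_nuP=u_nP$, with $u_n\in U^-$ convergent. By (2), $t_ng_n=\sigma(g_n)t'_n$. Apply both sides to the point $uP$:
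$$t_nu_nP=\sigma(g_n)\,t'_nuP.$$
The left side tends to $P$ and the right side to $\sigma(g)P$. Hence $\sigma(g)\in P$. ∎

**Proposition 4.** *Let $B\subset G$ be compact and open. There is $C$ such that, for all $y,y'\in Y(C)$,*
$$y'\in yB\iff y'_P\in y_PB.$$

*Proof.* Suppose not. Then there are $y_n,y'_n\to\infty$ for which exactly one of the two relations holds. After passing to a subsequence, it is always the same relation, and it is realized by elements $g_n\in B$ converging to some $g\in B$. Since $B$ is open, we get a contradiction once we find $g_n'\to g$ realizing the other relation for large $n$.

In either case $g\in P^-$, by Lemma 3 or by (1). So for large $n$ we can write $g_n=u_nq_n$, with convergent sequences $u_n\in U^-$ and $q_n\in P$. Lemma 2 gives $y_nu_n=y_np_n$, with $p_n\to1$ in $P$.

* Suppose $y_ng_n=y_n'$. Then $y_np_nq_n=y_n'$, so $p_nq_n\in M$ by Lemma 1(b). By (1), $g_n'=u_np_nq_n$ carries $(y_n)_P$ to $(y'_n)_P$.

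* Suppose $(y_n)_Pg_n=(y'_n)_P$. By (1), $y_nq_n=y_n'$. So $g_n'=u_np_n^{-1}q_n$ carries $y_n$ to $y'_n$.

In both cases $g'_n\to g$. ∎

**Proof of (a).** The equality $y\omega J=y'\omega'J$ means that $y'\in yB$, where $B=\omega J\omega'^{-1}$. The same holds in $X_P$. Since $\Omega$ meets only finitely many cosets $\omega J$, only finitely many sets $B$ occur. Apply Proposition 4 to each of them.

**Proof of (b).** The measures are $G$-invariant, and only finitely many groups $\omega J\omega^{-1}$ occur. So we may assume $\omega=1$.

Choose $K\subset J$ with $K=K_{U^-}K_P$. For $C$ large, $yK_{U^-}\subset yK_P$ for all $y\in Y(C)$, since a sequence of counterexamples would contradict Lemma 2. Thus $yK=yK_P$. Also $y_PK=y_PK_P$, because $U^-$ fixes $y_P$. The normalization of the measures now gives
$$\operatorname{vol}(yK)=\operatorname{vol}(y_PK).$$

For any point $w$ of $X$ or $X_P$, the map $\gamma\mapsto w\gamma$ sends Haar measure on $J$ to a multiple of the invariant measure on $wJ$. Hence
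$$\frac{\operatorname{vol}(wK)}{\operatorname{vol}(wJ)}=\frac{\#\{\gamma K\in J/K:\ w\in w\gamma K\}}{[J:K]}.$$
Apply Proposition 4 with $y'=y$ to the finitely many sets $B=\gamma K$. For $C$ large, the right side is the same for $w=y$ and $w=y_P$. Therefore $\operatorname{vol}(yJ)=\operatorname{vol}(y_PJ)$.

### General $Q$

Choose $C$ that works for both pairs $P\subset G$ and $Q\subset G$. Let $y,y'\in Y_{P,Q}(C)$. The roots in $L$ are trivial on $A_L$. So (S3), applied to $Q$, gives $b\in A_L\subset A_M$ with
$$yb,\ y'b\in Y_{P,G}(C)\subset Y_{Q,G}(C).$$
Comparing each of $X_P$ and $X_Q$ with $X$ proves (a) and (b) for the points $yb$ and $y'b$.

Left translation by $b$ is a $G$-automorphism of both $X_P$ and $X_Q$. It multiplies volumes by $\delta_P(b)$ and $\delta_Q(b)$ respectively. These factors are equal, because $b$ centralizes $U\cap L$. So (a) and (b) hold for $y$ and $y'$. This proves Theorem A. ∎

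## 4. Proof of Theorem B

Fix $z\in A_M$ as in (S3). For a smooth complex representation $(\pi,E)$ of $G$, let $j:E\to E_{U^-}$ be the projection onto the $U^-$-coinvariants. We use the following form of Bernstein's theorem ([Be, Ch. III]; published proofs are in [Bu] and [R, VI.9]).

**Stabilization theorem.** *There are arbitrarily small compact open subgroups $K$, called* good, *with the following properties.*

1. *$K=K_{U^-}K_MK_U$ and $z^{-1}K_Uz\subset K_U$.*
2. *For every smooth $E$, the map $j:E^K\to(E_{U^-})^{K_M}$ is onto. Its kernel is killed by a single power $T^N$ of the operator $Tf=\int_K\pi(kz)f\,dk$, where $K$ has mass one.*

Property 1 gives $j(Tf)=z\,j(f)$ for $f\in E^K$.

We also need the equality $X_M=\mathcal XM$. The group $P_0$ has finitely many orbits in $X$ [HW, 6.16]. For $y\in X_M$, the open set $yP$ therefore contains an open $P_0$-orbit, by Baire's theorem. So it contains a point of $\mathcal X$, and Lemma 1(b) gives $y\in\mathcal XM$.

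From now on $E=C^\infty(X_Q)$, and we write $f(y)$ for $f(y_Q)$.

### Deep points

Let $K$ be good, with exponent $N$ as above. For $y\in X_M$ and $k\in K$, property 1 gives $y_PkzK=y_PzK$. If the same equality holds in $X_Q$ for all $k\in K$, then
$$(Tf)(y)=f(yz)\quad\text{for all }f\in E^K. \tag{5}$$
Call $y$ *$K$-deep* if (5) holds at every point $yz^n$ with $n\ge-N$. Theorem A(a), with $J=K$, gives two facts.

* For $C$ large, every point of $Y_{P,Q}(C)$ is $K$-deep. Take $\Omega=Kz$, then multiply the resulting constant by a bound for the $|\alpha(z)|^N$.
* For every $y\in X_M$, the point $yz^n$ is $K$-deep for large $n$. Write $y=xm$ with $x\in\mathcal X$, so that $yz^n=(xz^n)m$, and take $\Omega=mKz$.

### Proof of (a)

Let $y\in X_M$ and $v\in E_{U^-}$. Choose a good $K$ such that $K_M$ fixes $v$. Choose $n$ such that $yz^n$ is $K$-deep, and $f\in E^K$ with $j(f)=z^{-n}v$. Define
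$$\Lambda_y(v)=f(yz^n). \tag{6}$$
This value is independent of the three choices.

* *The choice of $f$.* If $f\in E^K$ and $j(f)=0$, then (5) gives $f(yz^n)=(T^Nf)(yz^{n-N})=0$.
* *The choice of $n$.* If $f$ serves for $n+1$, then $Tf$ serves for $n$, and $(Tf)(yz^n)=f(yz^{n+1})$.
* *The choice of $K$.* If $K'\subset K$ is good and $n$ is large, the same $f$ serves for both groups.

So $\Lambda_y$ is a linear form on $E_{U^-}$. For $m\in M$ we have $\Lambda_{ym}(v)=\Lambda_y(mv)$. To see this, replace $f$ by $\rho(m)f$ and $K$ by a good subgroup of $mKm^{-1}$, and take $n$ large. By (1), the formula
$$(cf)(y_Pg)=\Lambda_y\big(j(\rho(g)f)\big) \tag{7}$$
therefore defines a $G$-map $c:E\to C^\infty(X_P)$. Its definition does not involve $\mathcal X$. Taking a good $K\subset J$ and $n=0$ in (6) gives the property in (a).

For uniqueness, let $c'$ be another such map, and let $x\in\mathcal X$. The form $f\mapsto(c'f)(x_P)$ factors through $j$, because $U^-$ fixes $x_P$. Given $f\in E^K$ with $K$ good, choose $f_n\in E^K$ with $j(f_n)=z^{-n}j(f)$. For large $n$,
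$$(c'f)(x_P)=(c'f_n)(x_Pz^n)=f_n(xz^n)=(cf)(x_P).$$
The points $x_P$ meet every $G$-orbit, so $c'=c$. Only the dominant elements $z^n$ were used, so uniqueness also holds in Delorme's formulation.

### Proof of (b)

Apply (a) to $\rho(\omega)f$ and the finitely many groups $\omega J\omega^{-1}$. For $C$ large this gives $(cf)(y_P\omega)=f(y_Q\omega)$. By Theorem A(b),
$$\int_{y_P\omega J}cf=\int_{y_Q\omega J}f$$
for every $J$-invariant $f$. Averaging over $J$ extends this identity to all $f\in E$, which is the assertion about $e$.

### Proof of (c)

Fix $y\in X_M$, a good $K$, and $n$ such that $yz^n$ is $K$-deep. Apply property 2 to $C_c^\infty(G)$ under left translation. Let $\varepsilon_K$ be the normalized characteristic function of $K$. We obtain a left $K$-invariant $h\in C_c^\infty(G)$ with $j(h)=z^{-n}j(\varepsilon_K)$.

For $f\in E^K$, the $G$-map $\varphi\mapsto\rho(\varphi)f$ sends $\varepsilon_K$ to $f$. Hence $\rho(h)f\in E^K$ and $j(\rho(h)f)=z^{-n}j(f)$. By (6) and (7),
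$$(cf)(y_P)=\int_Gh(g)\,f(y_Qz^ng)\,dg\qquad\text{for all }f\in E^K.$$
This involves only the values of $f$ on a fixed compact set.

Now let $w\in X_P$ and let $J$ be any compact open subgroup. By equivariance, the form $f\mapsto(cf)(w)$ on $E^J$ involves only the values of $f$ on finitely many $J$-orbits. So the $J$-invariant form $e(1_{wJ})$ is given by a compactly supported $J$-invariant function. The functions $1_{wJ}$ span $C_c^\infty(X_P)$.

### Proof of (d)

We have $Y_{P,R}(C)\subset Y_{P,Q}(C)\cap Y_{Q,R}(C)$. So $c_{P,Q}\circ c_{Q,R}$ has the property that characterizes $c_{P,R}$.

If $E'$ has finite length, so does its Jacquet module $E'_{U^-}$. Let $\chi_i$ be the characters by which $A_M$ acts on the composition factors. Then $\prod_i(b-\chi_i(b))$ kills $E'_{U^-}$. By (7),
$$(\lambda(b)cf)(y_Pg)=\Lambda_y\big(b\,j(\rho(g)f)\big),$$
and the last assertion follows. ∎
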